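# Regularity of optimal sets for functionals involving the solution of a semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider subsets $\Omega$ of a box $D\subset\mathbb R^d$ that maximize a monotone integral functional of the solution of a semilinear heat equation with Dirichlet conditions on $\partial\Omega$. The measure of $\Omega$ is either constrained or penalized, and the data are only measurable in time and space. We show that the optimal sets are open and have finite perimeter. Their free boundary is $C^{1,\alpha}$ outside a singular set of dimension at most $d-d^*$, where $d^*$ is the critical dimension of the Alt–Caffarelli problem, and it satisfies a Bernoulli condition that is nonlocal in time.

## 1. Introduction

We study the free boundary of the solutions to
$$\max\{J(\Omega):\ \Omega\subset D\text{ quasi-open},\ |\Omega|\le m\}\tag{1.1}$$
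and, for $\Lambda>0$, to
$$\max\{J(\Omega)-\Lambda|\Omega|:\ \Omega\subset D\text{ quasi-open}\}.\tag{1.2}$$
Here $D\subset\mathbb R^d$, $d\ge2$, is bounded and open, $\tau>0$ is fixed, and
$$J(\Omega)=\int_0^\tau\!\!\int_Dj(t,x,u)\,dx\,dt+\int_Dk(x,u(\tau,x))\,dx,$$
where the state $u$, extended by zero, solves
$$\partial_tu-\Delta u=f(t,x,u)\ \text{ in }(0,\tau)\times\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0\ \text{ in }\Omega.$$
We make the following assumptions.

- **(H1)** The functions $f(t,x,z)$, $j(t,x,z)$, $k(x,z)$ are measurable in $(t,x)$ and $C^1$ in $z\ge0$. For $z$ in a bounded set, they and their $z$-derivatives are bounded and Lipschitz in $z$, uniformly in $(t,x)$.
- **(H2)** $0\le u_0\in L^\infty(D)$, $f(t,x,0)\ge0$ and $f(t,x,z)\le C(1+z)$.
- **(H3)** Each function $j(t,x,\cdot)$, $k(x,\cdot)$ vanishes at $0$, and either is identically zero or has positive derivative on $(0,\infty)$.

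The adjoint state $p\ge0$ solves
$$-\partial_tp-\Delta p=f_z(u)p+j_z(u)\ \text{ in }(0,\tau)\times\Omega,\qquad p=0\ \text{ on }\partial\Omega,\qquad p(\tau)=k_z(u(\tau))\ \text{ in }\Omega.$$

**Theorem 1.1.** *Assume (H1)–(H3). For (1.1), assume also that $D$ is connected, that $0<m<|D|$, and that $J>0$ on some admissible set. Then (1.1) and (1.2) have solutions. Up to a set of zero capacity, every solution $\Omega$ is an open set of finite perimeter, and $\partial\Omega\cap D$ is the disjoint union of two sets $\mathrm{Reg}$ and $\mathrm{Sing}$ with the following properties.*

1. *$\mathrm{Reg}$ is relatively open and is locally a $C^{1,\alpha}$ graph, on which*
$$\int_0^\tau\partial_\nu u(t,x)\,\partial_\nu p(t,x)\,dt=\Lambda.\tag{1.3}$$
*For (1.1), $\Lambda>0$ is a constant depending on $\Omega$, and $|\Omega|=m$.*
2. *$\mathrm{Sing}$ is empty for $d<d^*$, locally finite for $d=d^*$, and has Hausdorff dimension at most $d-d^*$ for $d>d^*$.*

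Here $d^*$ is the first dimension in which the Alt–Caffarelli functional has a non-flat one-homogeneous global minimizer. One has $5\le d^*\le7$ by [14, 15]. The recent preprint [19] gives $d^*=7$, so that there are no singular points for $d\le6$.

The theorem covers the heat content at a given time ($u_0=1$, $f=j=0$, $k=z$), and the survival probability of a Brownian motion with any bounded initial density. It also covers the total population in logistic and bistable models with time-dependent coefficients. The sources and the region of observation may have disjoint supports.

The regularity theory of optimal sets starts from the work of Alt and Caffarelli [3]. It was developed for the first eigenvalue by Briançon and Lamboley [4], and for functions of finitely many eigenvalues by Mazzoleni, Terracini and Velichkov [18], Kriventsov and Lin [16], and Trey [23]. For vectorial and higher order energies, see [12]. These problems are governed by elliptic variational principles.

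The closest result to ours is due to Buttazzo, Maiale, Mazzoleni, Tortone and Velichkov [9]. They treat the Poisson equation with a penalized affine cost, for $C^2$ data such that the source and the weight are comparable, and they estimate the singular set through stable cones. For the heat equation, Trélat, Zhang and Zuazua [22] study existence and long-time behavior among planar sets with a bounded number of holes, and Savo [21] computes the first variation of the heat content on smooth domains. We know of no earlier regularity theorem for the optimal sets of (1.1) or (1.2), even for the heat content.

### 1.1. Preliminaries and notation

For a quasi-open set $A\subset D$, let $S_A(t)$ be the Dirichlet heat semigroup and let $R_A=\int_0^\infty S_A(t)\,dt$. Both act on $L^2(D)$ and annihilate functions that vanish on $A$. The torsion function and the torsional rigidity are
$$w_A=R_A1,\qquad T(A)=\int w_A=\max_{v\in H^1_0(A)}\int(2v-|\nabla v|^2).$$
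We identify $A$ with $\{w_A>0\}$ and use the following standard facts (see [6]).

- The kernels of $S_A$ and $R_A$, and the quadratic form of $R_A$, are nonnegative and increase with $A$.
- The function $S_A(t)1\le1$ is nonincreasing in $t$, and $\Delta w_A\ge-1$ in $\mathbb R^d$.
- $T(A)\le C|A|^{1+2/d}$, and $\|R_A1_P\|_\infty\le C|P|^{1/d}$ for measurable $P$.
- $\|\partial_t^nS_A(t)\|_{L^2\to L^\infty}\le C_nt^{-n-d/4}$, by Gaussian domination.

The constants $c,C,\theta,N>0$ may change from line to line. Since $S_A(t)=-R_A\partial_tS_A(t)$, for $t$ in a bounded interval we have
$$|S_A(t)a|\le Ct^{-N}\|a\|_2\,w_A.\tag{1.4}$$

The state is the mild solution $u=S_A(t)u_0+S_A*f(u)$, where $*$ is convolution in time. By (H2), $0\le u\le M_0$ with $M_0$ independent of $A$. Let $L$ bound $|f_z|$ for $z\le M_0$. Then $f+Lz$ is nonnegative and nondecreasing in $z$, and
$$u(t)=e^{-L(t-t_0)}S_A(t-t_0)u(t_0)+\int_{t_0}^te^{-L(t-s)}S_A(t-s)\big(f(u)+Lu\big)(s)\,ds.\tag{1.5}$$
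In particular $u$ and $J$ increase with $A$.

### 1.2. Strategy and main steps of the proof

Until Section 5, $\Omega$ denotes a nonempty maximizer of
$$J(A)-\pi(|A|),\qquad\pi(s)=\begin{cases}\Lambda_-(s-m),&s\le m,\\ \Lambda_+(s-m),&s\ge m,\end{cases}\tag{1.6}$$
where $0<\Lambda_-\le\Lambda_+$. We write $S,R,w$ for $S_\Omega,R_\Omega,w_\Omega$. The choice $\Lambda_\pm=\Lambda$ gives (1.2).

The optimality of $\Omega$ cannot be tested by modifying $u$ in a small ball, so we work with $w$, which does not appear in the problem. In Section 2 we compare the variations of $J$ and $T$ from both sides, and deduce that $u/w$ and $p/w$ have boundary values. In Section 3 we freeze these values. A perturbation of $\Omega$ in $B_r(x)$ then changes $J$ by $Q(x)$ times the change of $T$, up to $O(r^{d+\theta})$, where $Q$ is Hölder continuous. Hence $w$ is an almost-minimizer of the Alt–Caffarelli functional, and Section 4 draws the consequences. Section 5 reduces (1.1) to (1.6).

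**Remark 1.2 (Existence).** By the theory of Buttazzo and Dal Maso [8, 6], any sequence $A_n$ has a subsequence with sets $A_n'\supset A_n$ and $A$ such that $R_{A_n'}\to R_A$ in norm and $|A|\le\liminf|A_n|$. The semigroups then converge, and so $J(A_n')\to J(A)$. As $J$ and $\pi$ are increasing, (1.1) and (1.6) have maximizers.

## 2. General properties

This section contains the estimates that require only a comparison between $J$ and $T$ up to constants.

### 2.1. Inward minimality and finiteness of the perimeter

Given quasi-open sets $\Omega^-\subset\Omega^+\subset D$, we put
$$\kappa(t)=S^+(t)1-S^-(t)1,\qquad\delta=T(\Omega^+)-T(\Omega^-),\qquad\varepsilon=\|w^+-w^-\|_\infty.$$

**Lemma 2.1.** *We have $\int_0^\infty\|\kappa\|_1=\delta$ and, for $t\le\tau+1$,*
$$\|\kappa(t)\|_1\le2\delta/t,\qquad\|\kappa(t)\|_\infty\le C\varepsilon^{1/2}t^{-N}.$$
*If $A,A'$ lie between $\Omega^-$ and $\Omega^+$, the difference $e=u'-u$ of their states satisfies*
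$$\|e(t)\|_l\le C\|\kappa(t)\|_l+C\int_0^\tau\|\kappa\|_l,\qquad l=1,\infty.\tag{2.1}$$
*In particular $|J(A')-J(A)|\le C\delta$, with $C$ depending only on $D,\tau,u_0,f,j,k$.*

*Proof.* The first identity is clear. From
$$\kappa(t)=(S^+-S^-)(t-s)S^+(s)1+S^-(t-s)\kappa(s)$$
we get $\|\kappa(t)\|_1\le\|\kappa(t-s)\|_1+\|\kappa(s)\|_1$, which we integrate over $s\in(0,t)$.

For $\eta\le t/2$, monotonicity in time gives
$$S^+(t)1\le\frac1\eta\int_{t-\eta}^tS^+(s)1\,ds\le\frac\varepsilon\eta+S^-(t-\eta)1\le\frac\varepsilon\eta+C\eta t^{-N}+S^-(t)1.$$
Take $\eta=\varepsilon^{1/2}$. If this exceeds $t/2$, use $\kappa\le1$.

Finally, let $K=S_{A'}-S_A$, so that $|K(t)a|\le\|a\|_\infty\kappa(t)$. Then
$$e=K(t)u_0+K*f(u)+S_{A'}*\big(f(u')-f(u)\big),\tag{2.2}$$
and Gronwall's lemma gives (2.1). ∎

By optimality, $|\Omega\setminus A|\le C(T(\Omega)-T(A))$ for every quasi-open $A\subset\Omega$. Thus $\Omega$ is an energy subsolution in the sense of Bucur [5]. Taking $A=\{w>\xi\}$ and the test function $(w-\xi)_+$, we obtain
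$$|\{0<w\le\xi\}|\le C\int|\nabla\xi|^2\qquad\text{for all }0\le\xi\in H^1_0(\Omega).\tag{2.3}$$
Since $\int|\nabla(w\wedge t)|^2\le t|\Omega|$, this gives
$$|\{0<w\le t\}|\le Ct.\tag{2.4}$$
Hence $\int_{\{w\le t\}}|\nabla w|\le Ct$. As in [5], the coarea formula shows that $\Omega$ has finite perimeter.

### 2.2. Domination by the torsion function

The dyadic iteration below is an idea of Kriventsov and Lin [16], in the form used in [23, Proposition 2.6]. Our right-hand side does not vanish at the boundary, so we first need a sharper bound on the sublevel sets of $w$.

**Proposition 2.2 (Domination).** *Let $\gamma=1/(d(d+1))$. For measurable $P$ and $\eta\le1$,*
$$R1_P\le C|P|^\gamma w,\qquad\int_0^\eta S(s)1\,ds=R\big(1-S(\eta)1\big)\le C\eta^\theta w.$$

*Proof.* Let $\zeta$ be the torsion function of $V_t=\{0<w<t\}$ and let $\mu(a)=|\{\zeta>a\}|$. Applying (2.3) to $\xi=(t/h)(\zeta-a)_+$ gives
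$$\mu(a+h)\le C(t/h)^2\,T(\{\zeta>a\})\le C(t/h)^2\mu(a)^{1+2/d}.$$
By Stampacchia's iteration lemma and (2.4), $\zeta\le Ct|V_t|^{1/d}\le Ct^{1+1/d}$.

Let $v=R1_P$, and let $M(t)$ be the least constant with $v\le M(t)w$ quasi-everywhere on $\{w\ge t\}$. Then $M(t)\le C|P|^{1/d}/t$. The maximum principle in $V_t$ gives $v\le M(t)w+\zeta$, whence $M(t/2)\le M(t)+Ct^{1/d}$. Summing over dyadic levels,
$$v\le C\big(|P|^{1/d}/t+t^{1/d}\big)w.$$
The choice $t=|P|^{1/(d+1)}$ proves the first estimate.

For the second, let $g=1-S(\eta)1$ and $v_t=(w/t)\wedge1$. By (2.4) and the spectral theorem,
$$\|g\|_{L^1(\Omega)}\le\|1-v_t\|_{L^1(\Omega)}+\|v_t-S(\eta)v_t\|_1\le Ct+C(\eta/t)^{1/2}.$$
So $\|g\|_{L^1(\Omega)}\le C\eta^{1/3}$. Now apply the first estimate to $g\le\eta^{1/6}+1_{\{g>\eta^{1/6}\}}$ on $\Omega$. ∎

Call $U\subset\Omega$ invariant if multiplication by $1_U$ commutes with $S(t)$. In that case $w1_U=R1_U$, so Proposition 2.2 shows that $|U|=0$ or $|U|\ge c$. Hence $\Omega$ is a finite disjoint union of minimal invariant sets, which we call its components. They are quasi-open, being of the form $\{R1_U>0\}$.

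The state equation decouples over the components, so optimality gives $J(U)>0$ for each of them. By [20, Theorem XIII.44], $S(t)$ is positivity improving on $U$, and the first eigenfunction $\varphi$ of $U$ is positive. We denote its eigenvalue by $\lambda$. The next lemma is a form of the intrinsic ultracontractivity of Davies and Simon [11].

**Lemma 2.3.** *We have $\varphi\ge cw1_U$. If $b\ge0$, $b1_U\ne0$ and $t>0$, then $S(t)b\ge c(t,b)\varphi$ with $c(t,b)>0$.*

*Proof.* We have $\varphi=\lambda R\varphi\ge\lambda a\,(R1_U-R1_{U\cap\{\varphi<a\}})$. For small $a$, Proposition 2.2 gives the first claim.

The set $P=U\cap\{S(t/2)b<a\varphi\}$ has measure tending to zero with $a$. By (1.4),
$$S(t)b\ge aS(t/2)(\varphi-\varphi1_P)\ge a\big(e^{-\lambda t/2}\varphi-C_t|P|^{1/2}w1_U\big).$$
The second claim follows for small $a$. ∎

### 2.3. Outward minimality

**Proposition 2.4.** *If $\Omega\subset\Omega'\subset D$ and $T(\Omega')-T(\Omega)$ is small enough, then*
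$$T(\Omega')-T(\Omega)\le C|\Omega'\setminus\Omega|.$$

*Proof.* Let $E=R'-R$ and $K=S'-S$. The norm of $E:L^\infty\to L^1$ is $T(\Omega')-T(\Omega)$. By Sobolev's inequality, $E:L^l\to L^{l/(l-1)}$ is uniformly bounded for some $l<2$. By interpolation, its $L^2$ operator norm $\|E\|$ is small.

Fix a component $U$. By $J(U)>0$ and (H3), there are times $t_0<t_2<\tau$ such that $u(t_0)1_U\ne0$ and one of the following holds:

- $j_z(u)1_U$ is not identically zero on $(t_2,\tau)$;
- $k_z(u(\tau))1_U\ne0$.

Choose $t_1\in(t_0,t_2)$ and put $\sigma=(t_2-t_1)/2$. By (1.5) and Lemma 2.3, $u(t_1)\ge c\varphi$. Applying (1.5) to both states,
$$u'(t)-u(t)\ge e_0(t):=cK(t-t_1)\varphi\ge0\qquad(t>t_1).$$
By monotonicity of $j,k$ and Taylor's formula,
$$J(\Omega')-J(\Omega)\ge\int_{t_2}^\tau\big(\langle j_z(u),e_0\rangle-C\|e_0\|_2^2\big)dt+\langle k_z(u(\tau)),e_0(\tau)\rangle-C\|e_0(\tau)\|_2^2.\tag{2.5}$$

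We have $S'(s)=\Phi_s(R')$ with $\Phi_s(y)=e^{-s/y}$. These functions are bounded in $C^2([0,\|R_D\|])$ for $s\in[\sigma,\tau]$, and $\Phi_s'(1/\lambda)\ge c$. Moreover $(R'-1/\lambda)\varphi=E\varphi$ and $\|E\varphi\|_2^2\le\|E\|\langle\varphi,E\varphi\rangle$. Expanding $\Phi_s$ at $1/\lambda$, we get for small $\|E\|$
$$\|K(s)\varphi\|_2^2\le C\|E\|\langle\varphi,E\varphi\rangle,\qquad\langle\varphi,K(s)\varphi\rangle\ge c\langle\varphi,E\varphi\rangle.$$
Since $K(s+\sigma)\varphi\ge S(\sigma)K(s)\varphi$, Lemma 2.3 also gives
$$\langle b,K(s+\sigma)\varphi\rangle\ge c(\sigma,b)\langle\varphi,K(s)\varphi\rangle\qquad\text{if }b\ge0,\ b1_U\ne0.$$
Inserting these bounds in (2.5) and using optimality,
$$c\langle\varphi,E\varphi\rangle\le J(\Omega')-J(\Omega)\le\Lambda_+|\Omega'\setminus\Omega|.$$

For small $c$, the function $g=\lambda\varphi-c1_U$ has $v=Rg=\varphi-cw1_U>0$ on $U$. Let $0\le\psi\in H^1_0(\Omega')$. Testing the equation of $v$ with $\psi\wedge nv$ and letting $n\to\infty$ gives $\int\nabla v\cdot\nabla\psi\le\int g\psi$. Hence $R'g\ge v$, that is, $E\varphi\ge cE1_U$. Using this twice, with the symmetry of $E$,
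$$\langle1_U,E1_U\rangle\le C\langle\varphi,E\varphi\rangle\le C|\Omega'\setminus\Omega|.$$
Also $\langle1_{\Omega'\setminus\Omega},E1_{\Omega'\setminus\Omega}\rangle\le\|w_D\|_\infty|\Omega'\setminus\Omega|$. As $E$ is a nonnegative operator and there are finitely many components, the same type of bound holds for $\langle1,E1\rangle=T(\Omega')-T(\Omega)$. ∎

The proposition applies when one or two small balls are added to $\Omega$, since their capacity tends to zero with the radius.

### 2.4. Lipschitz continuity and density estimates

We can now apply the arguments of [3] to $w$. From here on, $D'$ is an arbitrary compact subset of $D$. Constants, and the meaning of "small $r$", may depend on $\Omega$ and $D'$.

**Proposition 2.5.** *The function $w$ is locally Lipschitz in $D$, and $\Omega$ is open. For $x\in\partial\Omega\cap D'$ and small $r$, writing $B_r=B_r(x)$:*

- *(a) $c\operatorname{dist}(\cdot,\Omega^c)\le w\le C\operatorname{dist}(\cdot,\Omega^c)$ in $B_r$;*
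- *(b) $\sup_{B_r}w\ge cr$, so that $\Omega\cap B_r$ contains a ball of radius $cr$;*
- *(c) $|B_r\setminus\Omega|\ge cr^d$;*
- *(d) $|\{0<w<t\}\cap B_r|\le Ctr^{d-1}$ for all $t>0$.*

*Proof.* Let $B_r\subset D$ be any small ball. Let $h$ solve $-\Delta h=1$ in $B_r$, with $h=w$ outside. Proposition 2.4 gives
$$\int|\nabla(h-w)|^2\le C|B_r\setminus\Omega|.\tag{2.6}$$
If $a$ is the mean of $w$ on $\partial B_r$, then $h\ge c(a/r)\operatorname{dist}(\cdot,\partial B_r)$. By Hardy's inequality, $(a/r)^2|B_r\setminus\Omega|\le C|B_r\setminus\Omega|$. So either $w=h>0$ in $B_r$, or $a\le Cr$ and hence $w\le Cr$ in $B_{r/2}$. With interior gradient estimates, this proves the Lipschitz bound and the upper bound in (a).

Let $y\in\Omega$ with $\rho=\operatorname{dist}(y,\Omega^c)$ small. By Harnack's inequality, $w\le C(w(y)+\rho^2)$ in $B_{\rho/2}(y)$. A cutoff of this height in (2.3) gives $\rho^d\le C(w(y)+\rho^2)^2\rho^{d-2}$, which completes (a). Claim (b) is the non-degeneracy of energy subsolutions ([5], [7, Section 3]).

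By (b), $h\ge cr$ in $B_{r/2}(x)$, while $w\le C|\cdot-x|$. Poincaré's inequality and (2.6) give (c).

For (d) we may assume $t\le r$. Let $\chi$ be a cutoff between $B_r$ and $B_{2r}$, and use $\xi=\chi(w\wedge t)$ in (2.3). The equation of $w$ gives
$$\int|\nabla\xi|^2=\int(w\wedge t)^2|\nabla\chi|^2+\int\chi^2(w\wedge t)-t\int_{\{w>t\}}\nabla w\cdot\nabla\chi^2\le Ctr^{d-1}.\qquad∎$$

### 2.5. Boundary Harnack principle

The use of boundary Harnack inequalities to reduce a system to one scalar function comes from [2, 10, 18]. We need the following consequence of a theorem of Maiale, Tortone and Velichkov [17, Theorem 1.3].

> Let $0\in\partial A$. Let $\phi\ge0$ be Lipschitz and subharmonic in $B_1$, with $\{\phi>0\}=A$. Suppose that $\phi$ satisfies (a) in $B_{1/2}$, and (b)–(d) in all balls of $B_1$ centered on $\partial A$. Then there are $\sigma,C>0$, depending only on $d$ and the constants in these assumptions, such that $\sup_{A\cap B_\sigma}h/\phi\le C\inf_{A\cap B_\sigma}h/\phi$ for every continuous $h\ge0$ that is harmonic in $A$ and vanishes on $B_1\setminus A$.

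We write $[v](x)=\lim_{\Omega\ni y\to x}v(y)/w(y)$ when the limit exists.

**Proposition 2.6.** *There is $\beta\in(0,1)$ such that, for $g\in L^\infty(D)$, $x\in\partial\Omega\cap D'$ and small $r$,*
$$\big|Rg/w-[Rg](x)\big|\le Cr^\beta\|g\|_\infty\qquad\text{in }\Omega\cap B_r(x).$$

*Proof.* Let $\|g\|_\infty\le1$ and $A=\Omega\cap B_r(x)$. By Proposition 2.2, $|R_Ag|\le w_A\le Cr^{d\gamma}w$. The functions $\phi=w-w_A$ and $h=Rg-R_Ag$ are therefore harmonic in $A$ and satisfy
$$w/2\le\phi\le w,\qquad|h/\phi-Rg/w|\le Cr^{d\gamma}.$$
The function $\phi$ is subharmonic in $B_r(x)$, and Lipschitz in $B_{r/2}(x)$ by interior estimates. After rescaling, it satisfies the assumptions above uniformly in $x$ and $r$.

Apply the quoted theorem to $h-(\inf h/\phi)\phi$ and to $(\sup h/\phi)\phi-h$. This gives
$$\operatorname*{osc}_{\Omega\cap B_{\sigma r/2}(x)}\frac{Rg}w\le(1-c)\operatorname*{osc}_{\Omega\cap B_r(x)}\frac{Rg}w+Cr^{d\gamma}.$$
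The claim follows by iteration. ∎

This applies to $S(t)a=-R\partial_tS(t)a$, with the constant $Ct^{-N}\|a\|_\infty$. The function $\vartheta(t)=[S(t)1](x)$ is nonincreasing. By Proposition 2.2 and Fatou's lemma,
$$|[S(t)a](x)|\le\|a\|_\infty\vartheta(t),\qquad\vartheta(t)\le Ct^{-N},\qquad\int_0^\eta\vartheta\le C\eta^\theta.\tag{2.7}$$

Split the Duhamel integral for $u(t)$ at time $t-\eta$. The part near $t$ is at most $C\eta^\theta w$, and Proposition 2.6 applies to the rest. Taking $\eta$ to be a small power of the distance, we find
$$[u(t)]=[S(t)u_0]+\int_0^t[S(t-s)f(u(s))]\,ds,$$
$$0\le[u(t)]\le C(1+\vartheta(t)),\qquad|[u(t)](x)-[u(t)](y)|\le Ct^{-N}|x-y|^\theta.$$
The same holds for $p$ with time reversed. Define
$$Q(x)=\int_0^\tau[u(t)](x)\,[p(t)](x)\,dt\ge0.$$
By (2.7), the times within $\eta$ of $0$ or $\tau$ contribute at most $C\eta^\theta$. Hence $Q$ is bounded and Hölder continuous on $\partial\Omega\cap D'$.

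## 3. Freezing of the state and of the adjoint state

In this section we compute the effect on $J$ of an arbitrary perturbation in small balls, and then identify the Lagrange multiplier.

### 3.1. Expansion of the functional

Take one point $x_1$, or two points $x_1,x_2$, in $\partial\Omega\cap D'$. In the second case, constants may depend on a lower bound for $|x_1-x_2|$. Put
$$B=\bigcup_iB_r(x_i),\qquad\Omega^-=\Omega\setminus\overline B,\qquad\Omega^+=\Omega\cup B.$$
Let $\Omega^-\subset\Omega'\subset\Omega^+$ be quasi-open. Let $\Omega_i$ agree with $\Omega'$ in $\overline B_r(x_i)$ and with $\Omega$ elsewhere. We set
$$\delta_i=T(\Omega_i)-T(\Omega),\qquad E=R'-R,\qquad K=S'-S.$$

**Proposition 3.1 (Expansion of $J$).** *Uniformly in $\Omega'$ and in the points $x_i$,*
$$J(\Omega')-J(\Omega)=\sum_iQ(x_i)\,\delta_i+O(r^{d+\theta}).$$

We first treat the resolvent, then the semigroup. The quantities $\kappa,\delta,\varepsilon$ are those of Section 2.1.

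**Lemma 3.2.** *We have $\delta\le Cr^d$ and $\varepsilon\le Cr$. If $\|g\|_\infty,\|h\|_\infty\le1$, then*
$$\langle h,Eg\rangle=\sum_i\delta_i\,[Rg](x_i)\,[Rh](x_i)+O(r^{d+\beta}).$$

*Proof.* Let $\chi$ be a cutoff equal to $1$ near $\overline B$ and supported in $\bigcup B_{2r}(x_i)$. Proposition 2.4 and the inequality $T(\Omega)-T(\Omega^-)\le\int|\nabla(\chi w)|^2$ give $\delta\le Cr^d$.

By (c), the complement of $\Omega^+$ fills a fixed fraction of $B_{C_0r}(x_i)$, for some fixed $C_0\ge4$. So Poincaré's inequality holds in these balls for functions in $H^1_0(\Omega^+)$. Since $\int|\nabla(w^+-w)|^2\le\delta$ and $\Delta w^+\ge-1$, we get $w^+\le Cr$ on $B_{2r}(x_i)$. The maximum principle in $\Omega^-$ gives $\varepsilon\le Cr$.

*One ball.* Let $g_0=g-[Rg](x_1)$ and $v=Rg_0$. By Proposition 2.6, $|v|\le Cr^{1+\beta}$ in $B_{4r}(x_1)$. Hence
$$\langle g_0,(R-R^-)g_0\rangle\le\int|\nabla(\chi v)|^2=\int v^2|\nabla\chi|^2+\chi^2vg_0\le Cr^{d+2\beta}.$$
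A larger cutoff gives the same bound for $\int_{B_{2r}}|\nabla v|^2$.

The function $\xi=(R^+-R)g_0$ is orthogonal to $H^1_0(\Omega)$ for the Dirichlet product, and $(1-\chi)\xi\in H^1_0(\Omega)$. By Poincaré's inequality,
$$\langle g_0,\xi\rangle=\int|\nabla\xi|^2=\int g_0\chi\xi-\nabla v\cdot\nabla(\chi\xi)\le Cr^{d/2+\beta}\|\nabla\xi\|_2.$$
So $\bar E=R^+-R^-$ satisfies $\langle g_0,\bar Eg_0\rangle\le Cr^{d+2\beta}$. The same holds for $h_0=h-[Rh](x_1)$, and $\langle1,\bar E1\rangle\le Cr^d$. Since $-\bar E\le E\le\bar E$,
$$|\langle a,Eb\rangle|^2\le\langle a,\bar Ea\rangle\langle b,\bar Eb\rangle.$$
Expanding $\langle h,Eg\rangle$ proves the claim.

*Two balls.* It suffices to show that $X=(R'-R_{\Omega_1}-R_{\Omega_2}+R)g$ satisfies $\|X\|_1\le Cr^{2d-1}$. The functions $|(R'-R_{\Omega_2})g|$ and $|(R_{\Omega_1}-R)g|$ are subharmonic outside $\overline B_r(x_1)$, and their integrals are at most $\delta$. So $|X|\le Cr^d$ near $x_2$, and likewise near $x_1$.

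Let $\omega\in\chi+H^1_0(\Omega^-)$ be harmonic in $\Omega^-$. As $X$ is harmonic there, $|X|\le Cr^d\omega$. Finally,
$$\int\omega=\int\chi-\int\nabla w^-\cdot\nabla\chi\le Cr^{d-1}.\qquad∎$$

**Lemma 3.3.** *Let $\mathcal E(t)$ be the supremum, over $\|a\|_\infty,\|b\|_\infty\le1$, of*
$$\Big|\langle b,K(t)a\rangle-\sum_i\delta_i\int_0^t[S(s)a](x_i)\,[S(t-s)b](x_i)\,ds\Big|.$$
*Then*
$$\mathcal E(\tau)+\int_0^\tau\mathcal E+\int_0^\tau\|\kappa\|_1\|\kappa\|_\infty\le Cr^{d+\theta},\qquad\int_0^\tau\|\kappa\|_\infty\le Cr^\theta.$$

*Proof.* *Step 1. Short times.* We have $\int_0^\eta\langle1,S^\pm(s)1\rangle ds=\langle w^\pm,1-S^\pm(\eta)1\rangle$. Subtracting these two identities,
$$\int_0^\eta\|\kappa\|_1+\langle w^+,\kappa(\eta)\rangle=\langle w^+-w^-,1-S^-(\eta)1\rangle\le\big\langle1,(R^+-R^-)(1-S(\eta)1)\big\rangle+\delta\|\kappa(\eta)\|_\infty.$$
Apply Lemma 3.2 with $\Omega'=\Omega^\pm$, Proposition 2.2 and Lemma 2.1. We obtain
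$$\int_0^\eta\|\kappa\|_1+\langle w^+,\kappa(\eta)\rangle\le Cr^d(\eta^\theta+r^\theta\eta^{-N}).\tag{3.1}$$

*Step 2. Times $t\ge2\eta$.* Denote time derivatives by a dot, and put
$$g=-\dot S(s)a,\qquad h=-\dot S(t-s)b,\qquad h'=-\dot S'(t-s)b.$$
Then $\frac d{ds}\langle S'(t-s)b,S(s)a\rangle=-\langle h',Eg\rangle$. Integrating over $(\eta,t-\eta)$,
$$\langle b,K(t)a\rangle=\int_\eta^{t-\eta}\langle h',Eg\rangle\,ds+\langle S'(t-\eta)b,K(\eta)a\rangle+\langle K(\eta)b,S(t-\eta)a\rangle.$$
By (1.4), the last two terms are bounded by $Ct^{-N}\langle w^+,\kappa(\eta)\rangle$.

At times at least $\eta$ we have $\|Kb\|_\infty\le Cr^{1/2}\eta^{-N}$ and $\|\ddot Kb\|_\infty\le C\eta^{-N}$. A difference quotient of step $r^{1/4}$ gives $\|h'-h\|_\infty\le Cr^{1/4}\eta^{-N}$. Since $\|Eg\|_1\le\delta\|g\|_\infty$, we may replace $h'$ by $h$ and apply Lemma 3.2. By (2.7), extending the resulting integral to $(0,t)$ costs $Cr^dt^{-N}\eta^\theta$. Altogether,
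$$\mathcal E(t)\le Cr^dt^{-N}(\eta^\theta+r^\theta\eta^{-N}).$$
Choosing $\eta$ to be a small power of $r$, we get $\mathcal E(t)\le Cr^{d+\theta}t^{-N}$ for $t\ge2\eta$.

*Step 3. Integration.* Split the integrals at $\sigma\ge2\eta$, a still smaller power of $r$. On $(\sigma,\tau)$, use Step 2 and Lemma 2.1. On $(0,\sigma)$, use $\kappa\le1$, (3.1), (2.7) and
$$\int_0^\sigma\mathcal E\le\int_0^\sigma\|\kappa\|_1+Cr^d\sigma^{2\theta}.\qquad∎$$

*Proof of Proposition 3.1.* Let $e=u'-u$. By (2.1) and Lemmas 2.1 and 3.3,
$$\|e(\tau)\|_2^2+\int_0^\tau\|e\|_2^2\le Cr^{d+\theta}.\tag{3.2}$$
Rewrite (2.2) as $e=e_1+S*(f_z(u)e)+e_2$, where
$$e_1=K(t)u_0+K*f(u),\qquad e_2=K*\big(f(u')-f(u)\big)+S*\big(f(u')-f(u)-f_z(u)e\big).$$
By symmetry, $\|K(t)\|_{L^1\to L^1}\le\|\kappa(t)\|_\infty$. Therefore
$$\|e_2(t)\|_1\le C\int_0^t\|\kappa(t-s)\|_\infty\|e(s)\|_1\,ds+Cr^{d+\theta}.$$
This gives $\int_0^\tau\|e_2\|_1\le Cr^{d+\theta}$. The same bound holds for $\|e_2(\tau)\|_1$, because $\|\kappa(\tau-s)\|_\infty\le Cr^{1/2}$ for $s\le\tau/2$, and $\|e(s)\|_1\le Cr^d$ for $s\ge\tau/2$.

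Put $b=k_z(u(\tau))$ and $G=j_z(u)+f_z(u)p$. These functions are bounded, and
$$p(t)=S(\tau-t)b+\int_t^\tau S(s-t)G(s)\,ds.$$
Pair the equation for $e$ with $G$ on $(0,\tau)$ and with $b$ at time $\tau$. The term $\int\langle p,f_z(u)e\rangle$ appears on both sides and cancels. By Taylor's formula and (3.2),
$$J(\Omega')-J(\Omega)=\int_0^\tau\langle G,e_1\rangle\,dt+\langle b,e_1(\tau)\rangle+O(r^{d+\theta}).$$
Apply Lemma 3.3 to the four terms obtained by inserting the definition of $e_1$. The total error is at most $C(\mathcal E(\tau)+\int_0^\tau\mathcal E)$. By Fubini's theorem and the Duhamel formulas for $[u]$ and $[p]$, the main terms add up to $\sum_i\delta_iQ(x_i)$. ∎

### 3.2. The Lagrange multiplier

**Proposition 3.4.** *Suppose $\partial\Omega\cap D\ne\emptyset$. There is a constant $\Lambda$ between the left and right derivatives of $\pi$ at $|\Omega|$ such that*
$$Q(x)\big(T(\Omega')-T(\Omega)\big)\le\Lambda\big(|\Omega'|-|\Omega|\big)+Cr^{d+\theta}$$
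*whenever $x\in\partial\Omega\cap D'$, $r$ is small and $\Omega\setminus\overline B_r(x)\subset\Omega'\subset\Omega\cup B_r(x)$.*

*Proof.* By (b) and (c), we can fix two distinct points $y_1,y_2\in\partial\Omega\cap D$. Let $y$ be one of them.

By (b), there are nonnegative bumps $\psi_1,\psi_2$ at scale $\rho$, with equal integrals and supported in $B_\rho(y)$, such that $\operatorname{supp}\psi_1\subset\Omega$ and $\psi_2=1$ on $B_{\rho/2}(y)$. Choose $\xi\in C_c^\infty(B_\rho(y);\mathbb R^d)$ with $\operatorname{div}\xi=\psi_1-\psi_2$ and $|\nabla\xi|\le C$. By (c), $\int_\Omega\operatorname{div}\xi\ge c\rho^d$.

Deform $\Omega$ by $\mathrm{Id}+s\xi$, and use $w\circ(\mathrm{Id}+s\xi)^{-1}$ as a test function. For $|v|\le c\rho^d$ we obtain a set $\Omega^v$ of measure $|\Omega|+v$ with
$$Q(y)\big(T(\Omega^v)-T(\Omega)\big)\ge\Lambda_\rho(y)v-Cv^2\rho^{-d},\tag{3.3}$$
where $\Lambda_\rho(y)$ is bounded and independent of $v$.

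Let $\theta\le1$ be the exponent in Proposition 3.1, let $a=\theta/(4d)$, and let $\rho^{1+2a}\le r\le\rho^{1+a}$. Given $x$, choose $y\in\{y_1,y_2\}$ with $|x-y|\ge|y_1-y_2|/2$. Combine the perturbation $\Omega'$ with the deformation near $y$ that restores the measure. Optimality and Proposition 3.1, applied with radius $\rho$, give
$$Q(x)\big(T(\Omega')-T(\Omega)\big)\le\Lambda_\rho(y)\big(|\Omega'|-|\Omega|\big)+Cr^d\rho^{\theta/4}.\tag{3.4}$$

Apply (3.4) with $x=y_1$, $y=y_2$, and the deformations (3.3) at scale $r$ with $v=\pm r^d\rho^{\theta/8}$. We get
$$|\Lambda_r(y_1)-\Lambda_\rho(y_2)|\le C\rho^{\theta/8}.$$
Hence $|\Lambda_r(y_1)-\Lambda_{r'}(y_1)|\le Cr^{\theta/16}$ for $r'\in[r/2,r]$. It follows that $\Lambda_r(y_1)$ and $\Lambda_r(y_2)$ converge at a power rate to a common limit $\Lambda$. The stated inequality now follows from (3.4).

Finally, compare $\Omega$ with $\Omega^v$ for $v=\pm\rho^{d+\theta/2}$. This gives $\Lambda v\le\pi(|\Omega|+v)-\pi(|\Omega|)+o(|v|)$, which locates $\Lambda$. ∎

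Taking $\Omega'=\Omega\setminus\overline B_r(x)$ and using (b), we find $Q\ge c$ on $\partial\Omega\cap D'$. So $q=\Lambda/Q$ is positive and locally Hölder continuous on $\partial\Omega\cap D$.

**Corollary 3.5 (Almost-minimality of $w$).** *If $x\in\partial\Omega\cap D'$, $r$ is small and $v-w\in H^1_0(B_r(x))$, then*
$$\int_{B_r(x)}\big(|\nabla w|^2+q(x)1_{\{w>0\}}\big)\le\int_{B_r(x)}\big(|\nabla v|^2+q(x)1_{\{v>0\}}\big)+Cr^{d+\theta}.$$

*Proof.* We may assume $v\ge0$. Apply Proposition 3.4 to $\Omega'=\{v>0\}$, using $T(\Omega')\ge\int(2v-|\nabla v|^2)$ and $\int_{B_r(x)}w\le Cr^{d+1}$. ∎

## 4. Regularity of the free boundary

We now apply the scalar theory to $w$. The arguments are those of Weiss [24], adapted to almost-minimizers as in [23, Sections 2.4 and 3].

### 4.1. Blow-ups

**Lemma 4.1.** *Let $x\in\partial\Omega\cap D$ and $r_n\to0$. A subsequence of $w_n=w(x+r_n\cdot)/r_n$ converges, locally uniformly and in $H^1_{\rm loc}$, to a nonzero one-homogeneous global minimizer $w_0$ of $\int|\nabla v|^2+q(x)|\{v>0\}|$.*

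*Proof.* Proposition 2.5 gives a nonzero locally uniform limit $w_0$. Let $v-w_0\in H^1_0(B_\rho)$, and let $\chi$ be a cutoff between $B_\rho$ and $B_{\rho'}$. Test Corollary 3.5 with the rescaling of $v+(1-\chi)(w_n-w_0)$. Letting $n\to\infty$ and then $\rho'\downarrow\rho$, we get
$$\limsup_n\int_{B_\rho}\big(|\nabla(w_n-w_0)|^2+|\nabla w_0|^2+q(x)1_{\{w_n>0\}}\big)\le\int_{B_\rho}\big(|\nabla v|^2+q(x)1_{\{v>0\}}\big).$$
The choice $v=w_0$ gives strong convergence of the gradients and of the positivity sets. General $v$ gives minimality.

Define
$$W(r)=r^{-d}\int_{B_r(x)}\big(|\nabla w|^2+q(x)1_\Omega\big)-r^{-d-1}\int_{\partial B_r(x)}w^2.$$
Comparing $w$ with the one-homogeneous extension of its trace on $\partial B_r(x)$ yields
$$W'(r)\ge r^{-d-2}\int_{\partial B_r(x)}|(y-x)\cdot\nabla w-w|^2-Cr^{\theta-1}.$$
Since $W$ is bounded, $W(0^+)$ exists. Integrating between $\rho r_n$ and $\rho'r_n$ shows that $w_0$ is one-homogeneous. ∎

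Let $\mathrm{Reg}$ be the set of points at which some blow-up has the form $\sqrt{q(x)}\,(y\cdot\nu)_+$ with $|\nu|=1$. Let $\mathrm{Sing}$ be the rest of $\partial\Omega\cap D$.

### 4.2. The optimality condition and the regular part

Suppose that $\{w_0>0\}$ contains a half-space, or is contained in one. Each component of $\{w_0>0\}\cap\partial B_1$ has first eigenvalue $d-1$, so it occupies at least half of the sphere. By (c), there is only one component. Strict monotonicity of the first eigenvalue gives $w_0=c(y\cdot\nu)_+$, and minimality gives $c=\sqrt{q(x)}$.

Consequently, every point of $\partial\Omega\cap D$ with an interior tangent ball is regular. Blowing up a test function in the same way shows that $w$ is a viscosity solution of
$$-\Delta w=1\ \text{ in }\Omega,\qquad|\nabla w|=\sqrt q\ \text{ on }\partial\Omega\cap D.$$

We use the theorem of De Silva [13, Theorem 1.1] in the following form.

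> Let $v\ge0$ be a viscosity solution in $B_1$ of $\Delta v=h$ in $\{v>0\}$ and $|\nabla v|=g$ on $\partial\{v>0\}$, with $h$ continuous, $0\in\partial\{v>0\}$ and $g(0)=1$. Suppose that $(y_d-\bar\varepsilon)_+\le v\le(y_d+\bar\varepsilon)_+$, and that $\|h\|_\infty$ and the Hölder seminorm of $g$ are at most $\bar\varepsilon$. If $\bar\varepsilon$ is small enough, then $\partial\{v>0\}$ is a $C^{1,\alpha}$ graph in $B_{1/2}$.

Extend $q$ to a Hölder function near a regular point. By uniform convergence and (b), the theorem applies to a rescaling of $w$. Hence $\mathrm{Reg}$ is relatively open and $C^{1,\alpha}$. On it, $\partial_\nu u=[u]\,\partial_\nu w$ and $\partial_\nu p=[p]\,\partial_\nu w$. Thus (1.3) is the identity $Qq=\Lambda$.

### 4.3. Dimension of the singular set

By De Silva's theorem, singular points of a blow-up sequence $w_n$ can accumulate only at singular points of $w_0$. By [24], the singular set of $w_0$ is empty for $d<d^*$, is contained in $\{0\}$ for $d=d^*$, and has dimension at most $d-d^*$ for $d>d^*$.

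This settles the case $d<d^*$. If $d=d^*$ and distinct singular points $x_n$ converge to $x\in D$, the blow-up with $r_n=|x_n-x|$ has a singular point on $\partial B_1$. This is impossible.

Suppose finally that $\mathcal H^s(\mathrm{Sing})>0$ for some $s>d-d^*>0$. Then there are $x\in\mathrm{Sing}$ and $r_n\to0$ such that $\mathcal H^s_\infty(\mathrm{Sing}\cap\overline B_{r_n}(x))\ge cr_n^s$. By upper semicontinuity of the Hausdorff content, the singular set of $w_0$ has positive $\mathcal H^s$ measure, again a contradiction.

This proves the conclusions of Theorem 1.1 for the maximizers of (1.6), and hence for (1.2).

## 5. The measure constraint

We use the penalization method of Aguilera, Alt and Caffarelli [1]. Assume the hypotheses of Theorem 1.1 for (1.1), and let $M>0$ be the maximum in that problem.

**Proposition 5.1.** *Let $\Lambda_-=1/n$ and $\Lambda_+=n$. For large $n$, every maximizer of (1.6) has measure $m$.*

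*Proof.* *Step 1. The measure is at most $m$.* Suppose $|\Omega|>m$. For small $t$, the set $\{w>t\}$ still has measure larger than $m$. By Lemma 2.1, replacing $\Omega$ by this set lowers $J$ by at most $Ct$. The coarea formula and the isoperimetric inequality give
$$ct^2\le\Big(\int_{\{w\le t\}}|\nabla w|\Big)^2\le t|D|\,|\{0<w\le t\}|.$$
These constants do not depend on $n$. Optimality therefore bounds $n$.

*Step 2. A limiting pair of states.* Suppose that, along a subsequence, there are maximizers $\Omega_n$ with $|\Omega_n|<m$. Then $J(\Omega_n)\ge M-m/n$.

The states $u_n,p_n$ are uniformly bounded. By Duhamel's formula and the smoothing bounds, we may assume that $u_n\to u$ and $p_n\to p$ in $L^2((0,\tau)\times D)$, and that $u_n(\tau)\to u(\tau)$ in $L^2(D)$. We may also assume that $\rho_n=\operatorname{dist}(\cdot,\Omega_n^c)$ converges uniformly to a function $\rho$.

Write $S_n=S_{\Omega_n}$. We have
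$$p_n(t)\ge cS_n(\tau-t)k_z(u_n(\tau))+c\int_t^\tau S_n(s-t)j_z(u_n(s))\,ds,$$
and $S_n(s-t)u_n(t)\ge u_n(s)-C(s-t)$. Keeping only time differences at most $\sigma$ and passing to the limit,
$$\int_0^\tau\langle u,p\rangle\ge c\sigma\Big(\int_\sigma^\tau\langle u,j_z(u)\rangle+\langle u(\tau),k_z(u(\tau))\rangle-C\sigma\Big).$$
Since $\iint j(u)+\int k(u(\tau))\ge M$, assumption (H3) makes the right-hand side positive for small $\sigma$. Thus $up\not\equiv0$.

*Step 3. Use of the optimality condition.* Let $x\in\Omega_n$ satisfy $\rho_n(x)<\operatorname{dist}(x,\partial D)$ and $\rho_n(x)^2<\tau/4$. The ball $B=B_{\rho_n(x)}(x)$ touches $\partial\Omega_n$ at a regular point, where (1.3) holds with $\Lambda=1/n$.

Denote by a bar the mean over $B_{\rho_n(x)/2}(x)$. By scaling and Hopf's lemma, for $a\ge0$,
$$S_n(\rho_n^2)a\ge S_B(\rho_n^2)a\ge c\,\rho_n^{-1}\operatorname{dist}(\cdot,\partial B)\,\bar a\qquad\text{in }B.$$
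Applying this to $u_n$ and $p_n$, we obtain
$$\int_{\rho_n^2}^{\tau-\rho_n^2}\bar u_n(t-\rho_n^2)\,\bar p_n(t+\rho_n^2)\,dt\le\frac{C\rho_n^2}n.\tag{5.1}$$

Consider first the set $\{\rho=0\}\cap D$. Apply the maximal inequality and Lebesgue's differentiation theorem to functions of $x$ with values in $L^2(0,\tau)$. Along a subsequence, for almost every $x$ in this set, both the values and the means of $u_n,p_n$ converge in $L^2(0,\tau)$ to $u(\cdot,x),p(\cdot,x)$. If $x\notin\Omega_n$ for infinitely many $n$, then $u(\cdot,x)=0$. Otherwise (5.1) applies. In both cases $u(\cdot,x)p(\cdot,x)=0$.

Hence $up\not\equiv0$ on $(0,\tau)\times O$ for some connected component $O$ of $\{\rho>0\}$. In this cylinder, $u$ and $p$ are continuous nonnegative supersolutions of $\partial_t-\Delta+L$ and $-\partial_t-\Delta+L$, respectively. By the strong maximum principle, both are positive on $I\times O$ for some open interval $I$.

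Since $|O|\le m<|D|$ and $D$ is connected, $O$ has a boundary point in $D$. Choose $x\in O$ so close to this point that $\rho(x)<\operatorname{dist}(x,\partial D)$ and $4\rho(x)^2<|I|$. At $x$, the left-hand side of (5.1) has a positive limit, while the right-hand side tends to zero. This is a contradiction. ∎

*End of the proof of Theorem 1.1.* Fix $n$ large. By Proposition 5.1, the maximum of (1.6) is at most $M$. Any solution $\Omega$ of (1.1) satisfies $J(\Omega)-\pi(|\Omega|)\ge M$, so it maximizes (1.6). It therefore has measure $m$, and Sections 2–4 apply to it. ∎
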